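\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ii}{{\rm i}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\tM}{\tilde{M}}
\DeclareMathOperator{\Res}{Res}

\title{\Large\bf Source hierarchy and higher kernel identities for Inozemtsev-type systems}
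\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The source identity of Langmann and Takemura is a heat-type equation for an Inozemtsev-type Hamiltonian with arbitrary particle masses. We extend it to a hierarchy of commuting identities of all even orders, and we determine exactly for which masses and couplings such an extension exists. As consequences, the deformed Inozemtsev Hamiltonian is completely integrable for all particle numbers and couplings, and the stationary kernel functions of Langmann and Takemura intertwine all higher Hamiltonians. Applications to joint eigenfunctions are given.
\medskip

\noindent MSC-class: 81R12, 81Q80, 33E10
\end{abstract}

\section{Introduction}
Two structures connect quantum Calogero-Moser-Sutherland systems with special functions: a large commutative algebra of differential operators containing the Hamiltonian, and explicit kernel functions. A kernel function is most useful when it intertwines the whole algebra, since it then maps joint eigenfunctions to joint eigenfunctions.

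The elliptic system of type BC$_N$ is the Inozemtsev model \cite{I}, with Hamiltonian
\begin{equation}
\label{I}
\begin{split}
H_N(x;g,\lambda)={}&\sum_{j=1}^N\Bigl(-\frac{\partial^2}{\partial x_j^2}+\sum_{\nu=0}^3g_\nu(g_\nu-1)\wp(x_j+\omega_\nu)\Bigr)\\
&+2\lambda(\lambda-1)\sum_{j<k}\{\wp(x_j-x_k)+\wp(x_j+x_k)\}
\end{split}
\end{equation}
(see Appendix~\ref{appA} for the notation). Its commuting operators were found by Ochiai, Oshima and Sekiguchi \cite{OOS,O}. Its deformation in the sense of Chalykh, Feigin, Veselov and Sergeev \cite{CFV,SV} is
\begin{equation}
\label{dI}
\begin{split}
H_{N,\tN}(x,\tx;g,\lambda)={}&H_N(x;g,\lambda)-\lambda H_{\tN}(\tx;\tilde g,1/\lambda)\\
&+2(1-\lambda)\sum_{j,k}\{\wp(x_j-\tx_k)+\wp(x_j+\tx_k)\},
\end{split}
\end{equation}
where $\tilde g_\nu=(\lambda+1-2g_\nu)/(2\lambda)$. Sergeev and Veselov \cite{SV} proved that the trigonometric limit of \eqref{dI} is integrable. To our knowledge the elliptic case has remained open for general $N$ and $\tN$.

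Langmann and Takemura \cite{LT} obtained kernel functions for \eqref{I} and \eqref{dI} from a single equation, their \emph{source identity}, which involves particles of arbitrary masses and a derivative with respect to the modular parameter. That derivative drops out under a balancing condition. For example, if $g_0+g_1+g_2+g_3=2\lambda(M-N+1)$, then $H_N(x;g,\lambda)-H_M(y;\lambda-g,\lambda)$ has the eigenfunction
\begin{equation}
\label{PsiNM}
\frac{\Psi_N(x;g,\lambda)\Psi_M(y;\lambda-g,\lambda)}{\prod_{j,k}\theta_1(x_j-y_k)^\lambda\theta_1(x_j+y_k)^\lambda},
\end{equation}
where $\Psi_N=\prod_{j,\nu}\theta_{\nu+1}(x_j)^{g_\nu}\prod_{j<k}\theta_1(x_j-x_k)^\lambda\theta_1(x_j+x_k)^\lambda$. All these identities concern second-order operators only.

In this paper we extend the source identity to all orders; see Theorem~\ref{thm:main}. This proves that \eqref{dI} is completely integrable for all $N$, $\tN$, $g_\nu$ and $\lambda\neq0$ (Corollary~\ref{cor1}). It also gives kernel identities for all higher Hamiltonians, with four arbitrary particle numbers (Corollary~\ref{cor2}). The result is sharp in two respects. First, the extension needs the balancing condition and a restriction on the masses, and we prove that both are necessary (Theorem~\ref{thm:converse}). Second, for generic couplings our operators generate all integrals of \eqref{dI} with elliptic coefficients (Corollary~\ref{cor4}).

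The closest earlier results are the following. In type A, Ruijsenaars \cite{Ru} proved kernel identities for all commuting operators; in type BC he treated only the defining Hamiltonians. Integrability of deformed elliptic systems of type A was proved by Khodarinova \cite{Kh} for one deformed particle, and by Halln\"as, Langmann, Noumi and Rosengren \cite{HLNR} for the general relativistic model, together with higher kernel identities. Two-variable deformed elliptic systems were treated in \cite{CEO}. In type BC, Atai \cite{At} lifted the source identity to the relativistic level, again for the defining Hamiltonian, and Masuda \cite{Ma} proved higher kernel identities in the undeformed trigonometric relativistic case. Rains \cite{Ra1,Ra2} showed that the transformation given by his interpolation kernel preserves the algebra of commuting van Diejen operators. This concerns undeformed operators with equally many variables on both sides.

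Our proof works in the coordinates $z_j=\wp(x_j)$. We show that the higher Inozemtsev Hamiltonians are noncommutative polynomials in eight operators of order at most two, with coefficients that are polynomial in $N$. Each of the eight operators has a deformed version and satisfies a kernel identity. Several ideas are borrowed. Passing to deformed systems through infinitely many variables is due to Sergeev and Veselov \cite{SV2}. Our local conditions are modelled on spherical Cherednik algebras of varieties \cite{Et,EFMV}. Letting a kernel function act on a noncommutative algebra is in the spirit of \cite{Ra2}. The analysis of poles follows ideas in \cite{CFV2,CEO,Tan}.

We mention three topics that are left open. Our operators are given by a finite recursion, and a closed formula would be desirable. We do not discuss Hilbert space questions. Finally, we do not treat the deformed van Diejen operators of \cite{At}.

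\section{Main result}
We first recall the source identity. Let $\lambda$, $d_0,\dots,d_3$ and $m_1,\dots,m_\cN\neq0$ be complex numbers. We assume $\lambda\neq0$ throughout; for $\lambda=0$ the variables separate. Put $|m|=\sum_Jm_J$, $|d|=\sum_\nu d_\nu$,
\[
g_{\nu,J}=m_Jd_\nu+\tfrac\lambda2m_J^2,\quad \gamma_{J,K}=\lambda(m_J+m_K)(\lambda m_Jm_K-1),\quad A=4\lambda|m|+2|d|,
\]
and
\begin{align*}
\Phi_0(X)={}&\prod_{J}\prod_{\nu=0}^3\theta_{\nu+1}(X_J)^{g_{\nu,J}}\prod_{J<K}\bigl(\theta_1(X_J-X_K)\theta_1(X_J+X_K)\bigr)^{\lambda m_Jm_K},\\
\cH={}&\sum_J\frac1{m_J}\Bigl(-\frac{\partial^2}{\partial X_J^2}+\sum_{\nu=0}^3g_{\nu,J}(g_{\nu,J}-1)\wp(X_J+\omega_\nu)\Bigr)\\
&+\sum_{J<K}\gamma_{J,K}\{\wp(X_J-X_K)+\wp(X_J+X_K)\}.
\end{align*}
By \cite[Theorem~2.1]{LT} there is an explicit $\cE_0$, independent of $X$, such that
\begin{equation}
\label{source}
\cS\Phi_0=0,\qquad \cS=A\frac{\partial}{\partial\beta}+\cH-\cE_0.
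\end{equation}

We call the masses \emph{admissible} if they all lie in $\{\pm m,\pm1/(\lambda m)\}$ for some $m\neq0$. The substitution $(m_J,\lambda,d_\nu)\to(m_J/m,\lambda m^2,md_\nu)$ preserves $\Phi_0$ and multiplies $\cH$ and $A$ by $m$, so we can then take $m=1$.

A \emph{block} $(\mu,d)$ is a list of masses $\mu_j\in\{1,-1/\lambda\}$, possibly empty, together with parameters $d=(d_0,\dots,d_3)$. We write $H(x;\mu,d)$ for the corresponding operator $\cH$; it is \eqref{dI} with $g_\nu=d_\nu+\lambda/2$. Admissible particles with $m=1$ can be divided into particles $x_j$ of masses $\mu_j$ and particles $y_l$ of masses $-\mu_l'$, where $\mu_j,\mu'_l\in\{1,-1/\lambda\}$. The couplings $\gamma_{J,K}$ between the two groups vanish, and so
\[
\cH=H(x;\mu,d)-H(y;\mu',-d).
\]
Differential operators will always have coefficients that are meromorphic on $\C^\cN$. For an empty block they are constants.

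\begin{theorem}{\bf (Source Hierarchy):}
\label{thm:main}
To every block one can assign differential operators $H^{(k)}(x;\mu,d)$, $k=1,2,\ldots$, with elliptic coefficients, such that the following holds.
\begin{enumerate}
\item[(a)] $H^{(1)}-H$ is a constant, and $H^{(k)}$ has the principal part $\sum_j\mu_j^{1-2k}(-\partial^2/\partial x_j^2)^k$. It is invariant under sign changes of the $x_j$ and under permutations of particles of equal mass.
\item[(b)] The $H^{(k)}$ commute with each other and equal their formal transposes.
\item[(c)] If the masses are admissible with $m=1$, and $A=0$, then
\begin{equation}
\label{main}
\bigl\{H^{(k)}(x;\mu,d)-H^{(k)}(y;\mu',-d)\bigr\}\Phi_0=0\qquad\text{for all }k\geq1.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Put $z_j=\wp(x_j)$, $w_l=\wp(y_l)$, $P_0(z)=4(z-e_1)(z-e_2)(z-e_3)$ and
\begin{equation}
\label{XiK}
\begin{split}
\Xi(z;\mu,d)&=\prod_j\prod_{\nu=1}^3(z_j-e_\nu)^{g_{\nu,j}/2}\prod_{j<k}(z_j-z_k)^{\lambda\mu_j\mu_k},\\
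K(z,w)&=\prod_{j,l}(z_j-w_l)^{-\lambda\mu_j\mu_l'}.
\end{split}
\end{equation}
In Appendix~\ref{appB} we construct, for every block, operators $J_k(z;\mu,d)$ with rational coefficients, symmetric in particles of equal mass, with three properties:
\begin{enumerate}
\item[(J1)] $H+\Xi J_1\Xi^{-1}$ is a constant.
\item[(J2)] $J_k$ commutes with $J_1$ and has the principal symbol $\sum_j\mu_j^{1-2k}P_0(z_j)^k\xi_j^{2k}$.
\item[(J3)] If $A=0$, then $J_k(z;\mu,d)K=J_k(w;\mu',-d)K$.
\end{enumerate}
Define $H^{(k)}=(-1)^k\,\Xi J_k\Xi^{-1}$. Since $\wp'(x)^2=P_0(\wp(x))$, (a) follows from (J1) and (J2). Each $H^{(k)}$ commutes with $H$, so (b) follows from Lemma~\ref{lem:comm}. If $A=0$, then by \eqref{alg} $\Phi_0$ is a constant multiple of $\Xi(z;\mu,d)\,\Xi(w;\mu',-d)K$. Thus (c) follows from (J3).
\end{proof}

The case $k=1$ of \eqref{main} is \eqref{source}. The latter holds for all masses and all $A$, and one might hope for the same at higher orders. The next result shows that this is false.

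\begin{theorem}{\bf (Converse):}
\label{thm:converse}
Let the masses be arbitrary.
\begin{enumerate}
\item[(a)] Let $A\neq0$. Suppose that a differential operator in $X$ and $\beta$, with coefficients meromorphic in $(X,\beta)$ for $\beta$ in some domain, commutes with $\cS$ and annihilates $\Phi_0$. Then it is a left multiple of $\cS$.
\item[(b)] $\cH$ commutes with an operator with principal part $\sum_Jc_J\,\partial^4/\partial X_J^4$, for some constants $c_J\neq0$, if and only if either the masses are admissible, or
\begin{equation}
\label{exc}
\cN=2,\qquad \lambda m_1m_2=2,\qquad d_0=d_1=d_2=d_3=-\lambda|m|/8.
\end{equation}
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{appC}. The two theorems combine to the following statement, in which $\beta$ is fixed if $A=0$.

\begin{cor}
\label{cor:iff}
The following are equivalent.
\begin{enumerate}
\item[(i)] $A=0$ and the masses are admissible.
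\item[(ii)] There are pairwise commuting operators $\cS_1=\cS,\cS_2,\cS_3,\ldots$ annihilating $\Phi_0$, where $\cS_k$ for $k\geq2$ is an operator in $X$ with principal part $\sum_Jm_J^{1-2k}(-\partial^2/\partial X_J^2)^k$.
\item[(iii)] Some operator in $X$ with principal part $\sum_Jc_J\,\partial^4/\partial X_J^4$, all $c_J\neq0$, commutes with $\cS$ and annihilates $\Phi_0$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Assume (iii). If $A\neq0$, every nonzero left multiple of $\cS$ contains $\partial/\partial\beta$, so Theorem~\ref{thm:converse}(a) forces $A=0$. In the case \eqref{exc} we have $A=3\lambda|m|$, so there $m_2=-m_1$. By Theorem~\ref{thm:converse}(b) the masses are therefore admissible.
\end{proof}

\section{Special cases}
We write $H^{(k)}_{N,\tN}(x,\tx;g,\lambda)$ for the operators of the block with $N$ masses $1$, $\tN$ masses $-1/\lambda$, and $d_\nu=g_\nu-\lambda/2$. We also put $|g|=\sum_\nu g_\nu$.

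We begin with the integrability of the deformed model, which needs no balancing condition.

\begin{cor}
\label{cor1}
For all $N$, $\tN$, $g_\nu$ and $\lambda\neq0$, the operators $H^{(k)}_{N,\tN}$ commute with each other and with $H_{N,\tN}$ in \eqref{dI}. Those with $k=1,\dots,N+\tN$ are algebraically independent.
\end{cor}

\begin{proof}
Commutativity is Theorem~\ref{thm:main}(b). Up to sign, the principal symbols are $\sum_j\mu_jY_j^k$ with $Y_j=(\xi_j/\mu_j)^2$. The Jacobian of the first $N+\tN$ of them with respect to the $Y_j$ is a nonzero multiple of a Vandermonde determinant.
\end{proof}

Next comes the general kernel identity. Let $\Psi_{N,\tN,M,\tM}(x,\tx,y,\ty)$ be $\Phi_0$ for the masses $1$, $-1/\lambda$, $-1$, $1/\lambda$, taken $N$, $\tN$, $M$, $\tM$ times. This is the kernel function of \cite[Corollary~3.4]{LT}.

\begin{cor}
\label{cor2}
If $2\lambda(N-M-1)-2(\tN-\tM)+|g|=0$, then for all $k\geq1$
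\[
\bigl\{H^{(k)}_{N,\tN}(x,\tx;g,\lambda)-H^{(k)}_{M,\tM}(y,\ty;\lambda-g,\lambda)\bigr\}\Psi_{N,\tN,M,\tM}=0.
\]
In particular, $\Psi_{N,\tN,0,0}$ is a joint eigenfunction of all $H^{(k)}_{N,\tN}$ if the condition holds with $M=\tM=0$.
\end{cor}

\begin{proof}
The condition is $A=0$, and $d\to-d$ corresponds to $g\to\lambda-g$.
\end{proof}

For the undeformed model this is a statement about the known integrals, recalled in Theorem~\ref{thm:oshima}.

\begin{cor}
\label{cor3}
Let $|g|=2\lambda(M-N+1)$, and let $\Psi$ be the function \eqref{PsiNM}. For every integral $I$ of $H_N(x;g,\lambda)$ in Theorem~\ref{thm:oshima} there is such an integral $I'$ of $H_M(y;\lambda-g,\lambda)$ with $I\Psi=I'\Psi$, and conversely.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:berezin}, a $W(B_N)$-invariant operator with elliptic coefficients commuting with $H_N$ has as principal symbol a symmetric polynomial in the $\xi_j^2$. By induction on the order, the algebra of all such operators is generated by the operators of Theorem~\ref{thm:oshima}, and also by the $H^{(k)}_{N,0}$. Now apply Corollary~\ref{cor2}.
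\end{proof}

Finally, for generic couplings there are no further integrals. The proof is in Appendix~\ref{appC4}.

\begin{cor}
\label{cor4}
If $\lambda\notin\Q$ and $g_0,\tilde g_0\notin\Z$, then every differential operator with elliptic coefficients that commutes with $H_{N,\tN}$ is a polynomial in the $H^{(k)}_{N,\tN}$.
\end{cor}

\section{Applications}
Throughout this section the balancing condition of Corollary~\ref{cor2} is assumed. We write $H_+^{(k)}$ and $H_-^{(k)}$ for the two operators there, and $\Psi$ for the kernel function.

\subsection{Integral transformations}
Let $f(y,\ty)$ satisfy $H_-^{(k)}f=E_kf$ for all $k$. Let $\Gamma$ be a compact cycle of dimension $M+\tM$ that avoids the poles of the coefficients of the $H^{(k)}_-$. Assume that $\Psi f$ is holomorphic and single-valued near $\Gamma$, for $(x,\tx)$ in some open set. Since $H_-^{(k)}$ equals its transpose, $fH_-^{(k)}\Psi-\Psi H_-^{(k)}f$ is the divergence of a single-valued expression bilinear in $f$ and $\Psi$. Corollary~\ref{cor2} and Stokes' theorem give
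\begin{equation}
\label{transform}
H_+^{(k)}\tilde f=E_k\tilde f\quad(k\geq1),\qquad \tilde f(x,\tx)=\int_\Gamma\Psi f\,d^My\,d^{\tM}\ty.
\end{equation}

\subsection{Example 1}
Let $M=1$ and $\tM=0$, so that $H_-^{(1)}$ is a Heun operator. By Lemma~\ref{lem:berezin} and induction on the order, each $H_-^{(k)}$ is a polynomial in $H_-^{(1)}$. Hence \eqref{transform} applies to any solution $f$ of the Heun equation and any contour as above. In particular, the figure-eight integrals of \cite[Section~4.3]{LT} satisfy the eigenvalue equations of the whole hierarchy.

\subsection{Example 2}
Let $\tN=M=0$. Then $H^{(k)}_+$ and $H^{(k)}_-$ are integrals of Inozemtsev models with $N$ and $\tM$ particles and couplings $\lambda$ and $1/\lambda$, and $K=\prod_{j,l}(z_j-w_l)$. Let $\mathcal V_{N,\tM}$ be the space of symmetric polynomials in $N$ variables of degree at most $\tM$ in each. By the dual Cauchy identity, $K=\sum_i\varphi_i(z)\psi_i(w)$ with bases $\{\varphi_i\}$ of $\mathcal V_{N,\tM}$ and $\{\psi_i\}$ of $\mathcal V_{\tM,N}$. By (J3) the operators $J_k$ preserve these spaces, and their matrices in the two bases are transposes of each other. The invariance is known \cite{T}. We obtain in addition that the two models have the same joint spectrum, with multiplicities, on these spaces of dimension $\binom{N+\tM}{N}$.

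\appendix
\section{Elliptic functions and commuting operators}
\label{appA}

\subsection{Definitions}
The function $\wp$ has periods $2\omega_1$ and $2\omega_3$, and $\omega_0=0$, $\omega_2=-\omega_1-\omega_3$, $e_\nu=\wp(\omega_\nu)$. We put $\theta_\nu(x)=\vartheta_\nu(\pi x/2\omega_1,e^{\pi\ii\omega_3/\omega_1})$, with $\vartheta_\nu$ as in \cite{WW}. The half-period $\omega_1$ is fixed, and $\beta$ is defined by $2\omega_3=\rho\beta$ with $\rho=\pi\ii/\omega_1$.

We use the following standard formulas \cite{WW}, in which $\propto$ means equality up to a factor independent of $x$ and $y$:
\begin{gather}
\theta_\nu(x+2\omega_1)=\pm\theta_\nu(x),\qquad \theta_\nu(x+\rho\beta)=\pm e^{-\rho x-\rho^2\beta/2}\theta_\nu(x),\label{quasi}\\
\wp(x)-e_\nu\propto\frac{\theta_{\nu+1}(x)^2}{\theta_1(x)^2},\qquad \wp(x)-\wp(y)\propto\frac{\theta_1(x-y)\theta_1(x+y)}{\theta_1(x)^2\theta_1(y)^2},\label{wptheta}\\
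\wp'(2x)=\frac18\sum_{\nu=0}^3\wp'(x+\omega_\nu).\label{dup}
\end{gather}
The exponents in $\Phi_0$ satisfy
\begin{equation}
\label{level}
\sum_{\nu=0}^3g_{\nu,J}+2\lambda m_J(|m|-m_J)=\tfrac12m_JA.
\end{equation}
With \eqref{wptheta} this shows that, for $A=0$,
\begin{equation}
\label{alg}
\Phi_0\propto\prod_J\prod_{\nu=1}^3(\wp(X_J)-e_\nu)^{g_{\nu,J}/2}\prod_{J<K}(\wp(X_J)-\wp(X_K))^{\lambda m_Jm_K}.
\end{equation}

\subsection{Properties}
The next two lemmas are well known; compare \cite[Section~3]{OS}. Put $D=\sum_Jm_J^{-1}\xi_J\,\partial/\partial X_J$.

\begin{lemma}
\label{lem:berezin}
Let $s(X,\xi)$ be polynomial in $\xi$ and meromorphic in $X$. If $Ds=0$, then $s$ is polynomial in $X$. Hence the principal symbol of an operator commuting with $-\sum_Jm_J^{-1}\partial^2/\partial X_J^2+V(X)$ is polynomial in $X$, and it is independent of $X$ if the operator has elliptic coefficients.
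\end{lemma}

\begin{proof}
After rescaling $\xi$ we may assume $m_J=1$. Then $s$ is constant on the lines $X+t\xi$, so locally $s(X,Y-X)=s(Y,Y-X)$. The left side is polynomial in $Y$ and the right side is polynomial in $X$, both of bounded degree. So both are polynomial in $(X,Y)$. For the second claim, the top-order part of the commutator is $-2D$ applied to the symbol.
\end{proof}

\begin{lemma}
\label{lem:comm}
The operators with elliptic coefficients that are invariant under $X\to-X$ and commute with $\cH$ form a commutative algebra. Each of them equals its formal transpose.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:berezin} and the invariance, every nonzero element of this algebra has even order. If $I$ is in the algebra, so is $I-I^t$. The latter changes sign under transposition, so it has odd order or vanishes. Thus $I=I^t$, and $II'=(II')^t=I'I$.
\end{proof}

We quote the integrability of the undeformed model from \cite{OOS,O}; see also \cite{O2}.

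\begin{theorem}
\label{thm:oshima}
$H_N$ lies in a commutative algebra generated by $N$ differential operators, invariant under the Weyl group $W(B_N)$, whose principal symbols are the elementary symmetric polynomials in $\xi_1^2,\dots,\xi_N^2$. Their coefficients are polynomials in the functions $\wp(x_j+\omega_\nu)$, $\wp(x_j\pm x_k)$ and their derivatives.
\end{theorem}

\section{Proof of Source Hierarchy (details)}
\label{appB}
We construct operators with the properties (J1)--(J3). The periods are fixed, and $\partial_j=\partial/\partial z_j$.

\subsection{Generators}
To a block $(\mu,d)$ we attach the point $\alpha=(\lambda,n,n',\delta_1,\delta_2,\delta_3)\in\C^6$, where
\[
n=\sum_j\mu_j,\qquad n'=n+\frac{|d|}{2\lambda},\qquad \delta_\nu=d_\nu-\frac{|d|}4.
\]
For given $\lambda$ and $\mu$, the map $d\mapsto(n',\delta)$ is bijective. Let $\cR$ be the ring of polynomials in $\alpha$, and put
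\[
b=\tfrac12\bigl(\lambda(n'+n)+1-\lambda\bigr),\qquad c=\tfrac12\bigl(\lambda(n'-n)+\lambda-1\bigr).
\]
We write $p[f]=\sum_j\mu_jf(z_j)$, $p_k=p[z^k]$, and
\[
V[u]=\sum_ju(z_j)\partial_j,\qquad
B[P]=\sum_j\frac1{\mu_j}\partial_jP(z_j)\partial_j+2\lambda\sum_{j\neq k}\frac{\mu_kP(z_j)}{z_j-z_k}\partial_j.
\]
For polynomials $v$ of degree at most $2$ and $P=a_4z^4+a_3z^3+\dots+a_0$ we define
\begin{align*}
L[v]&=V[v]+\tfrac12\lambda n'p[v'],\\
W[P]&=B[P]+cV[P']+U[P],\\
U[P]&=\lambda n'\bigl\{a_4\bigl((\lambda n'+1-\lambda)p_2+\lambda p_1^2\bigr)+a_3bp_1\bigr\}.
\end{align*}
Let $\cF$ be the free associative $\cR$-algebra on the eight symbols $L[z^r]$, $0\leq r\leq2$, and $W[z^r]$, $0\leq r\leq4$. Every block gives a \emph{realization} of $\cF$ by differential operators, with $\cR$ evaluated at $\alpha$. Put
\[
J_1=W[P_0]+L[v_0]\in\cF,\qquad v_0=\sum_{\nu=1}^3\delta_\nu\frac{P_0}{z-e_\nu}.
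\]
The masses in a block enter the computations through the relation
\begin{equation}
\label{mu}
1-\lambda\mu_j^2=(1-\lambda)\mu_j.
\end{equation}

\begin{lemma}
Property {\rm(J1)} holds.
\end{lemma}

\begin{proof}
Let $H'$ be $H$ with $d_0$ replaced by $d_0-2\lambda n'$. These parameters are balanced, so by \eqref{source} and \eqref{alg} $\Xi$ is an eigenfunction of $H'$. Therefore, up to an additive constant,
\[
-\Xi^{-1}H'\Xi=\sum_j\frac1{\mu_j}\Bigl(\frac{\partial^2}{\partial x_j^2}+2\frac{\partial\log\Xi}{\partial x_j}\frac{\partial}{\partial x_j}\Bigr)=B[P_0]+V[u_0].
\]
Here, by \eqref{mu},
\[
u_0=\sum_{\nu=1}^3\Bigl(d_\nu+\frac{\lambda-1}2\Bigr)\frac{P_0}{z-e_\nu}=cP_0'+v_0.
\]
Again by \eqref{mu}, $H'-H=2\lambda n'(2\lambda n'+1-\lambda-2d_0)p_1$. The leading coefficient of $v_0$ is $|d|-4d_0=2\lambda(n'-n)-4d_0$. So $H'-H$ equals $U[P_0]+\frac12\lambda n'p[v_0']$ up to a constant.
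\end{proof}

\subsection{Interpolation in the particle number}
Write $\Delta u(z,z')=(u(z)-u(z'))/(z-z')$, with $\Delta u(z,z)=u'(z)$. Symmetrizing the double sum in $B[P]$ and using \eqref{mu}, we get
\begin{equation}
\label{Bp}
\begin{split}
&V[u]p[f]=p[uf'],\\
&B[P]p[f]=(1-\lambda)p[(Pf')']+\lambda\sum_{j,k}\mu_j\mu_k\,\Delta(Pf')(z_j,z_k),\\
&B[P](p[f]p[h])-p[f]B[P]p[h]-p[h]B[P]p[f]=2p[Pf'h'].
\end{split}
\end{equation}
For polynomials $f$ and $h$, the right sides are polynomials in $\lambda$, $p_0=n$, $p_1,p_2,\ldots$ that do not depend on the block. Hence these formulas define an action of $\cF$ on the polynomial ring $\Lambda=\cR[p_1,p_2,\ldots]$. Evaluation of the $p_k$ in a block intertwines this action with the realization.

We grade $\Lambda$ by $\deg p_k=k$. A block is \emph{undeformed} if it consists of $N$ masses equal to $1$. Evaluation in such a block is injective on the elements of $\C[p_1,p_2,\ldots]$ of degree at most $N$. We call a family of undeformed blocks \emph{dense} if, for every $N_0$, the points $\alpha$ of its members with $N\geq N_0$ are Zariski dense in $\C^6$.

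\begin{lemma}
\label{lem:interp}
If $a\in\cF$ vanishes in the realizations of a dense family of undeformed blocks, then it vanishes in every realization.
\end{lemma}

\begin{proof}
Let $\varphi\in\Lambda$. The coefficients of $a\varphi$ lie in $\cR$ and vanish at the points of the family with $N\geq\deg(a\varphi)$. So $a\varphi=0$. In an arbitrary block, $a$ therefore annihilates all polynomials in the $p_k$. The first power sums are local coordinates at a generic point, so the differential operator is zero.
\end{proof}

\subsection{Kernel identities for the generators}
Put $\alpha^*=(\lambda,n',n,-\delta)$. Two blocks $(\mu,d)$ and $(\mu',-d)$ satisfy $A=0$ exactly when $\sum_l\mu'_l=n'$, and their points are then $\alpha$ and $\alpha^*$. Let $\dagger$ be the involutive anti-automorphism of $\cF$ with
\[
f^\dagger(\alpha)=f(\alpha^*)\quad(f\in\cR),\qquad L[z^r]^\dagger=-L[z^r],\qquad W[z^r]^\dagger=W[z^r].
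\]
Then $J_1^\dagger=J_1$.

\begin{lemma}
\label{lem:kernel}
If $A=0$, then $a(z;\mu,d)K=a^\dagger(w;\mu',-d)K$ for every $a\in\cF$.
\end{lemma}

\begin{proof}
Operators in $z$ commute with operators in $w$, so it suffices to treat the generators. Put
\[
F(\zeta)=\sum_j\frac{\mu_j}{\zeta-z_j}=\sum_{k\geq0}\frac{p_k}{\zeta^{k+1}},\qquad
G(\zeta)=\sum_l\frac{\mu'_l}{\zeta-w_l}=\sum_{k\geq0}\frac{q_k}{\zeta^{k+1}},
\]
so that $p_0=n$ and $q_0=n'$. Let $\Res_z$ and $\Res_w$ denote the sums of the residues at the $z_j$ and at the $w_l$. For the functions below, $\Res_z+\Res_w$ is the coefficient of $\zeta^{-1}$ at infinity.

As a function of $z$ we have $K=e^{p[f]}$ with $f'=-\lambda G$. Moreover $p[u]=\Res_zuF$ and $\sum_{j,k}\mu_j\mu_k\Delta u(z_j,z_k)=\Res_zuF^2$. Thus $K^{-1}V[v]K=-\lambda\Res_zvFG$, and likewise in $w$. For $v=v_2z^2+v_1z+v(0)$ the sum of these two expressions is
\[
-\lambda\bigl(v_1nn'+v_2(n'p_1+nq_1)\bigr).
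\]
This cancels the multiplication terms of the two operators $L[v]$, which proves the claim for $L[v]$.

Next, \eqref{Bp} gives
\[
K^{-1}B[P]K=\Res_z\bigl\{\lambda^2PFG(G-F)-\lambda(1-\lambda)(PG)'F\bigr\}.
\]
Derivatives have no residues, so $K^{-1}(B[P]+cV[P'])K=\Res_z\Omega$ with
\[
\Omega=\lambda^2PFG(G-F)+\tfrac12\lambda(1-\lambda)P(F'G-FG')+\tfrac12\lambda^2(n-n')P'FG.
\]
Exchanging the two blocks changes the sign of $\Omega$. So the corresponding expression in $w$ is $-\Res_w\Omega$, and the difference of the two is the coefficient of $\zeta^{-1}$ in $\Omega$. This coefficient is $0$ for $P=1,z,z^2$. It is $-\lambda b(n'p_1-nq_1)$ for $P=z^3$. For $P=z^4$ it is
\[
-\lambda n'\bigl((\lambda n'+1-\lambda)p_2+\lambda p_1^2\bigr)+\lambda n\bigl((\lambda n+1-\lambda)q_2+\lambda q_1^2\bigr).
\]
In each case it cancels the difference of the two terms $U[P]$.
\end{proof}

\begin{lemma}
\label{lem:dagger}
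If $a\in\cF$ vanishes in every realization, then so does $a^\dagger$.
\end{lemma}

\begin{proof}
Let $\ell\geq1$ bound the order of $a^\dagger$ in all realizations. Take undeformed blocks with $N$ and $M$ particles, $N\geq M\ell$ and $A=0$. The parameters $\lambda\neq0$ and $\delta$ are arbitrary. By Lemma~\ref{lem:kernel}, the realization $Q$ of $a^\dagger$ in the variables $w$ annihilates $K$.

Fix distinct $w_1,\dots,w_M$. The $M\ell$ functions
\[
\frac{\partial^i\log K}{\partial w_l^i}=\lambda(i-1)!\sum_{j=1}^N(z_j-w_l)^{-i}\qquad(1\leq i\leq\ell,\ 1\leq l\leq M)
\]
of $z$ are algebraically independent. Indeed, the functions $(\zeta-w_l)^{-i-1}$ are linearly independent, so the Jacobian matrix has rank $M\ell$. Now $K^{-1}QK$ is a polynomial in these functions. Its part of top degree is the principal symbol of $Q$, evaluated at those with $i=1$. Hence $Q=0$. The points $(\lambda,M,N,-\delta)$ with $N\geq M\ell$ belong to a dense family, and Lemma~\ref{lem:interp} applies.
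\end{proof}

\subsection{Symbols}
Let $\cG=\bigoplus_\ell\cG_\ell$ be the polynomial ring over $\C$ in generators $s_{\ell,r}$ of degree $\ell$, where $\ell\geq1$ and $0\leq r\leq2\ell$. Each $\cG_\ell$ is finite-dimensional. In a block we evaluate
\[
s_{\ell,r}=\sum_j\mu_jz_j^r(\xi_j/\mu_j)^\ell.
\]
For an undeformed block, the image of $\cG_\ell$ consists of all symmetric polynomials $\sum_{|\mathbf i|=\ell}c_{\mathbf i}(z)\xi^{\mathbf i}$ with $\deg_{z_j}c_{\mathbf i}\leq2i_j$. Evaluation is injective on $\cG_\ell$ if $N\geq\ell$. Both facts follow from the triangular relation between products of power sums and monomial symmetric functions.

In every block the Poisson bracket satisfies
\begin{equation}
\label{poisson}
\{s_{2,i},s_{\ell,r}\}=(2r-\ell i)s_{\ell+1,i+r-1}.
\end{equation}
Define $T_{1,r}=L[z^r]$, $T_{2,r}=W[z^r]$ and, for $\ell\geq2$,
\[
T_{\ell+1,r}=\frac{[T_{2,0},T_{\ell,r+1}]}{2r+2}\quad(r<2\ell),\qquad
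T_{\ell+1,r}=\frac{[T_{2,4},T_{\ell,r-3}]}{2r-6-4\ell}\quad(2\ell\leq r\leq2\ell+2).
\]
By \eqref{poisson}, $T_{\ell,r}$ has order $\ell$ and symbol $s_{\ell,r}$ in every realization. Also $T_{\ell,r}^\dagger=(-1)^\ell T_{\ell,r}$. Fix an ordering of the $s_{\ell,r}$. Substituting $T_{\ell,r}$ for $s_{\ell,r}$ in ordered monomials gives an $\cR$-linear map $T:\cR\otimes\cG\to\cF$. For $s\in\cR\otimes\cG_\ell$, the element $T(s)$ has order at most $\ell$ and symbol $s$ in every realization.

Let $h_k\in\cG_{2k}$ be the linear combination of the $s_{2k,r}$ that evaluates to $\sum_j\mu_j^{1-2k}P_0(z_j)^k\xi_j^{2k}$. By \eqref{poisson}, the bracket with $h_1$ is a $\C$-linear map $\nabla:\cG_\ell\to\cG_{\ell+1}$ that does not depend on the block.

\subsection{Local conditions}
We call an undeformed block \emph{good} if $N\geq2$, $2\lambda\notin\Z$ and $2g_\nu\notin\Z$ for $\nu=0,\dots,3$. The good blocks form a dense family.

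For a good block, consider symmetric differential operators with rational coefficients whose poles lie on the diagonals $z_j=z_k$. Let $\cC$ be the algebra of those that preserve the following spaces of germs.
\begin{enumerate}
\item[(C1)] The spaces $\cO^+$ and $t^{1-2\lambda}\cO^+$ at generic points of $z_1=z_2$. Here $t=z_1-z_2$, and $\cO^+$ consists of the holomorphic germs symmetric in $z_1,z_2$.
\item[(C2)] The space $z_1^{-\lambda n'}\cO$ at generic points of $z_1=\infty$. Here $\cO$ consists of the germs holomorphic in $1/z_1,z_2,\dots,z_N$.
\end{enumerate}

\begin{lemma}
\label{lem:C}
For a good block the following holds.
\begin{enumerate}
\item[(a)] The principal symbol of an element of $\cC$ of order $\ell$ lies in the image of $\cG_\ell$.
\item[(b)] $\cC$ contains the realization of $\cF$.
\item[(c)] $\cC$ contains $\Xi^{-1}I\Xi$ for every integral $I$ in Theorem~\ref{thm:oshima}.
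\end{enumerate}
\end{lemma}

\begin{proof}
Near $z_1=z_2$ we use the coordinates $t$, $u=(z_1+z_2)/2$, $z_3,\dots,z_N$, and we put $\Theta=t\partial_t$.

(a) Expand the operator as $\sum_rt^{-2r}f_r(\Theta)$, where the coefficients of the polynomials $f_r$ are operators in the other coordinates. For $r>0$, (C1) forces $f_r$ to vanish at the $2r$ distinct points $2i$ and $1-2\lambda+2i$, $0\leq i<r$. So $f_r$ is divisible by a monic scalar polynomial of degree $2r$. Since $t^{-2r}\Theta^{2r}$ has the principal part $\partial_t^{2r}$, the principal symbol has no pole at $t=0$. Its coefficients $c_{\mathbf i}(z)$ are therefore polynomials. By (C2), the operator has holomorphic coefficients in the coordinate $1/z_1$ after conjugation by $z_1^{-\lambda n'}$. This gives $\deg_{z_1}c_{\mathbf i}\leq2i_1$, and symmetry gives the other bounds.

(b) For $L[v]$ the expansion above has no term with $r>0$. For $W[P]$ the only such term is
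\begin{equation}
\label{diag}
2P(u)\,t^{-2}\Theta(\Theta-1+2\lambda).
\end{equation}
This proves (C1). Now apply the generators to $z_1^r\varphi(z_2,\dots,z_N)$ and expand at $z_1=\infty$. The terms of degree larger than $r$ in $z_1$ are $z_1^r\varphi$ times
\begin{equation}
\label{infty}
\begin{aligned}
&v_2(r+\lambda n')z_1&&\text{for }L[v],\\
&(r+\lambda n')\Bigl\{a_4(r+\lambda n'+1)z_1^2+\Bigl(2\lambda a_4\sum_{k>1}z_k+a_3(r+b)\Bigr)z_1\Bigr\}&&\text{for }W[P].
\end{aligned}
\end{equation}
These vanish for $r=-\lambda n'$, and the term with $z_1^2$ also vanishes for $r=-\lambda n'-1$. This proves (C2).

(c) The operator $\hat I=\Xi^{-1}I\Xi$ is symmetric and commutes with $J_1$. Its coefficients are rational in $z$, with poles only at $z_j=z_k$ and $z_j=e_\nu$. Let $\mathcal M$ be one of the three spaces in (C1) and (C2), or the space of holomorphic germs at a generic point of $z_1=e_\nu$. By (b), $J_1$ preserves $\mathcal M$.

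We claim that $J_1$ strictly increases the pole order, measured relative to $\mathcal M$, of every germ that has such a pole. In the cases (C1) we consider only germs with an even expansion in $t$ relative to $\mathcal M$. The leading action of $J_1$ is
\begin{align*}
t^r&\mapsto2P_0(u)\,r(r-1+2\lambda)\,t^{r-2},\\
z_1^r&\mapsto4(r+\lambda n')(r+\lambda n'+\tfrac12-g_0)\,z_1^{r+1},\\
(z_1-e_\nu)^r&\mapsto P_0'(e_\nu)\,r(r-\tfrac12+g_\nu)\,(z_1-e_\nu)^{r-1},
\end{align*}
by \eqref{diag}, \eqref{infty} and the formula for $u_0$. For a good block these coefficients are nonzero at the exponents in question, which proves the claim.

The pole orders of the germs $\hat I\varphi$, $\varphi\in\mathcal M$, are bounded. Suppose the largest one is positive and is attained at $\varphi$. Then $\hat I(J_1\varphi)=J_1\hat I\varphi$ has a larger one, a contradiction. So $\hat I$ preserves $\mathcal M$. At $z_1=e_\nu$ this means that $\hat I$ has no pole. Thus $\hat I\in\cC$.
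\end{proof}

In what follows, ``for large $N$'' refers to a bound that is independent of the other parameters.

\begin{lemma}
\label{lem:poly}
Suppose that $a\in\cF$ has order at most $\ell$ in all good blocks with large $N$. Then there is $s\in\cR\otimes\cG_\ell$ such that, in all good blocks with large $N$, the symbol of $a$ of order $\ell$ is $s(\alpha)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:C}, this symbol is a unique element $s_\alpha\in\cG_\ell$. For $f\in z^2\C[z]$ and $s\in\cG_\ell$, let $s^f$ be obtained from $s$ by the substitution $s_{i,r}\mapsto p[z^r(f')^i]$. Since $f'(0)=0$, we have $s^f\in\C[p_1,p_2,\ldots]$, with no dependence on $\alpha$. In an undeformed block, $s^f$ evaluates to $s$ at $\xi_j=f'(z_j)$.

At distinct nonzero points $z_j$ the values $f'(z_j)$ can be prescribed freely. So the linear maps $s\mapsto s^f$ are jointly injective. As $\cG_\ell$ is finite-dimensional, finitely many of them are jointly injective, and these have a $\C$-linear left inverse.

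For each of these finitely many $f$, consider the $\ell$-fold commutator with a multiplication operator, applied to $1$:
\[
\frac1{\ell!}[\cdots[[a,p[f]],p[f]],\dots,p[f]]\cdot1\in\Lambda.
\]
In a good block with large $N$ it has the same evaluation as $s_\alpha^f$. For large $N$, its value at $\alpha$ is therefore $s_\alpha^f$. Applying the left inverse shows that $s_\alpha$ is given by a polynomial in $\alpha$.
\end{proof}

\subsection{The recursion}
\begin{prop}
\label{prop:I}
For every $k\geq1$ there is an element
\[
I_k=T(h_k)+\sum_{\ell<2k}T(s_\ell)\in\cF,\qquad s_\ell\in\cR\otimes\cG_\ell,
\]
that commutes with $J_1$ in every realization.
\end{prop}

\begin{proof}
First let $s\in\cG_\ell$ satisfy $\nabla s=0$. Evaluate $s$ in a good block and write it in the coordinates $x$. It is then $W(B_N)$-invariant, has elliptic coefficients, and is annihilated by $D$. By Lemma~\ref{lem:berezin} it is a symmetric polynomial in the squares of the momenta. By Theorem~\ref{thm:oshima} and Lemma~\ref{lem:C}(c), $s$ is the symbol of an element of $\cC$ that commutes with $J_1$. This applies in particular to $h_k$.

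Fix a complement $\cG'_\ell$ of $\ker\nabla$ in each $\cG_\ell$. For $\ell=2k-1,\dots,0,-1$ we construct $a_\ell=T(h_k)+\sum_{\ell<i<2k}T(s_i)$ with the following property: in every good block with large $N$, some $J\in\cC$ commutes with $J_1$ and differs from $a_\ell$ by an operator of order at most $\ell$. By the previous paragraph, $a_{2k-1}=T(h_k)$ has this property.

Suppose $a_\ell$ is given, with $\ell\geq0$. By Lemma~\ref{lem:C}, the symbol of order $\ell$ of $J-a_\ell$ is an element $s_\alpha\in\cG_\ell$. Subtracting from $J$ an integral whose symbol lies in $\ker\nabla$, we can arrange that $s_\alpha\in\cG'_\ell$. Then
\[
[J_1,a_\ell]=-[J_1,J-a_\ell]
\]
has order at most $\ell+1$ and symbol $-\nabla s_\alpha$. By Lemma~\ref{lem:poly}, $\nabla s_\alpha$ is polynomial in $\alpha$. The restriction of $\nabla$ to $\cG_\ell'$ has a $\C$-linear left inverse. So $s_\alpha=s_\ell(\alpha)$ for some $s_\ell\in\cR\otimes\cG_\ell$, and $a_{\ell-1}=a_\ell+T(s_\ell)$ has the required property.

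Finally, $I_k=a_{-1}$ commutes with $J_1$ in all good blocks with large $N$. Lemma~\ref{lem:interp} extends this to every realization.
\end{proof}

For $k\geq2$ we now put
\[
J_k=\tfrac12(I_k+I_k^\dagger).
\]
Since $[J_1,I_k^\dagger]=-[J_1,I_k]^\dagger$, Lemma~\ref{lem:dagger} shows that $J_k$ commutes with $J_1$ in every realization. We have $T(h_k)^\dagger=T(h_k)$, and $T(s_\ell)^\dagger$ has order at most $\ell$. So $J_k$ has the principal symbol $h_k$, which proves (J2). Since $J_k^\dagger=J_k$, Lemma~\ref{lem:kernel} gives (J3).

\section{Proof of the converse (details)}
\label{appC}

\subsection{The non-stationary case}
We prove Theorem~\ref{thm:converse}(a). As $A\neq0$, every operator is uniquely of the form $\sum_iI_i\cS^i$ with $I_i$ free of $\partial/\partial\beta$. If it commutes with $\cS$, so does each $I_i$. If it annihilates $\Phi_0$, so does $I_0$. Let $\cK$ be the space of operators free of $\partial/\partial\beta$ that commute with $\cS$ and annihilate $\Phi_0$. We must show that $\cK=0$.

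For each $J$ define two transformations, displaying only the argument $X_J$:
\[
(\tau_Jf)(X_J)=f(X_J+2\omega_1),\qquad
(\tau'_Jf)(X_J)=e^{m_JA(\rho X_J+\rho^2\beta/2)/2}f(X_J+\rho\beta).
\]
Direct differentiation shows that both commute with $\cS$. By \eqref{quasi} and \eqref{level}, both multiply $\Phi_0$ by a constant. Hence conjugation by them preserves $\cK$.

Suppose $\cK\neq0$. By the top-order part of $[\cS,I]=0$ and Lemma~\ref{lem:berezin}, the principal symbols of elements $I\in\cK$ are polynomial in $X$. Choose $I\neq0$ of minimal order $\ell$ and, among those, with principal symbol $\sigma_\ell$ of minimal degree in $X$. Conjugation by $\tau_J$ or $\tau_J'$ translates $\sigma_\ell$ in $X_J$, which changes it by a polynomial of smaller degree. By minimality, $I$ is invariant under these conjugations. In particular $\sigma_\ell$ is independent of $X$.

Let $\sigma_{\ell-1}$ be the next term of the full symbol. The part of order $\ell$ of $[\cS,I]=0$ reads $2D\sigma_{\ell-1}=A\,\partial\sigma_\ell/\partial\beta$. So $D$ annihilates every $X$-derivative of $\sigma_{\ell-1}$, and $\sigma_{\ell-1}$ is polynomial in $X$. By invariance under the $\tau_J$, it is independent of $X$.

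Conjugation by $\tau'_J$ replaces $\partial/\partial X_J$ by $\partial/\partial X_J-m_JA\rho/2$. Invariance of $\sigma_{\ell-1}$ therefore gives $\partial\sigma_\ell/\partial\xi_J=0$ for all $J$. Thus $\ell=0$. But a nonzero function does not annihilate $\Phi_0$. \qed

\subsection{A lemma in one variable}
Let $\Theta=t\partial_t$ and $\cL=\partial_t^2-\kappa(\kappa-1)t^{-2}$. The following lemma is classical.

\begin{lemma}
\label{lem:one}
Let $\ell\in\Z$, and let $f\neq0$ be a polynomial such that $Q=t^{-\ell}f(\Theta)$ commutes with $\cL$. Then $\deg f=\ell$, and $Q$ is unique up to a constant factor. If $\ell$ is odd, then $\kappa\in\Z$ and $|2\kappa-1|\leq\ell$. If $\ell=3$ and $\kappa(\kappa-1)=2$, then $f\propto(\Theta+1)(\Theta-1)(\Theta-3)$.
\end{lemma}

\begin{proof}
We have $\cL=t^{-2}\chi(\Theta)$ with $\chi(\Theta)=(\Theta-\kappa)(\Theta-1+\kappa)$. Commutativity means $\chi(\Theta-\ell)f(\Theta)=f(\Theta-2)\chi(\Theta)$. Comparing the sums of the roots gives $\deg f=\ell$.

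Let $Z=\sum\mathsf x^r$, summed over the roots $r$ of $f$ with multiplicity, an element of the group ring of $\C$. Comparing all roots gives
\[
(\mathsf x^2-1)Z=(\mathsf x^\ell-1)(\mathsf x^\kappa+\mathsf x^{1-\kappa}),
\]
and this determines $Z$. For odd $\ell$, the substitution $\mathsf x^r\mapsto e^{\pi\ii r}$ gives $\sin\pi\kappa=0$. By the symmetry $\kappa\to1-\kappa$ we may assume $\kappa\geq1$. Then
\[
\mathsf x^{\kappa-1}Z=(1+\mathsf x+\dots+\mathsf x^{\ell-1})(1-\mathsf x+\dots+\mathsf x^{2\kappa-2}).
\]
If $2\kappa-2\geq\ell$, the coefficient of $\mathsf x^\ell$ is $-1$, which is impossible. For $\ell=3$ and $\kappa=2$ we get $Z=\mathsf x^{-1}+\mathsf x+\mathsf x^3$.
\end{proof}

If the coefficients of $f$ are operators in other variables, we expand them in a basis over $\C$. Then $Q$ is such an operator times the scalar solution.

\subsection{The masses}
We prove Theorem~\ref{thm:converse}(b). Let $I$ commute with $\cH$ and have the stated principal part. Consider a pair $J,K$ with $m_J^2\neq m_K^2$, and put $\kappa=\lambda m_Jm_K\neq0$. We use the coordinates $t=X_J-X_K$, $u=m_JX_J+m_KX_K$ and the remaining $X_L$, so that
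\[
\frac{\partial}{\partial X_J}=\partial_t+m_J\partial_u,\qquad\frac{\partial}{\partial X_K}=-\partial_t+m_K\partial_u.
\]
With $a=m_J^{-1}+m_K^{-1}\neq0$ we have $\gamma_{J,K}=a\kappa(\kappa-1)$. Near a generic point of $t=0$ we can thus write
\[
\cH=-a\cL+\cH_0+tV_1+t^2V_2+\cdots,\qquad I=\sum_iI_i,\quad I_i=t^if_i(\Theta).
\]
Here $\cH_0$, the functions $V_i$ and the coefficients of the $f_i$ involve only the other coordinates.

The lowest nonzero $I_i$ commutes with $\cL$. By Lemma~\ref{lem:one}, $I_i=0$ for $i<-4$, and $I_{-4}$ is a constant multiple of $\cL^2$. Subtracting a multiple of $\cH^2$ from $I$, we may assume $I_{-4}=0$. This does not change the coefficients of $\partial_t^3\partial_u$ and $\partial_t\partial_u^3$, which are
\[
4(c_Jm_J-c_Km_K)\qquad\text{and}\qquad4(c_Jm_J^3-c_Km_K^3).
\]
They are not both zero, so $I_{-3}\neq0$ or $I_{-1}\neq0$. The lowest components of $[\cH,I]=0$ are
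\begin{gather}
[\cL,I_{-3}]=[\cL,I_{-2}]=0,\qquad a[\cL,I_{-1}]=[\cH_0,I_{-3}],\label{low1}\\
a[\cL,I_0]=[\cH_0,I_{-2}]+[tV_1,I_{-3}].\label{low2}
\end{gather}
If $I_{-3}=0$, then \eqref{low1} and Lemma~\ref{lem:one} give $\kappa=1$. If $I_{-3}\neq0$, they give $\kappa\in\{1,-1,2\}$.

Suppose $\kappa=2$. Then $I_{-3}=b_3Q$ with $Q=t^{-3}(\Theta+1)(\Theta-1)(\Theta-3)$, and $I_{-2}=b_2\cL$. Here $b_3\neq0$ and $b_2$ are operators in the other coordinates. Apply \eqref{low2} to $t^2\varphi$, with $\varphi$ independent of $t$. Since $\cL t^2=0$, $Qt^3=0$ and $tQt^2=-3$, we obtain $V_1b_3\varphi=0$. Hence $V_1=0$.

The vector field $\partial_t$ is proportional to $m_J^{-1}\partial/\partial X_J-m_K^{-1}\partial/\partial X_K$. By \eqref{dup}, the equation $V_1=0$ at $X_J=X_K=x$ therefore reads
\begin{equation}
\label{locus}
\begin{split}
&\sum_{\nu=0}^3\Bigl(\frac{(g_{\nu,J}-\frac12)^2}{m_J^2}-\frac{(g_{\nu,K}-\frac12)^2}{m_K^2}\Bigr)\wp'(x+\omega_\nu)\\
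&\qquad+\sum_{L\neq J,K}\Bigl(\frac{\gamma_{J,L}}{m_J}-\frac{\gamma_{K,L}}{m_K}\Bigr)\{\wp'(x-X_L)+\wp'(x+X_L)\}=0.
\end{split}
\end{equation}
The poles in $x$ are distinct, so each coefficient vanishes. The coefficient in the second sum equals $\lambda^2m_L(m_J-m_K)(1+1/\kappa)\neq0$. So this sum is empty, and $\cN=2$. Moreover,
\[
\frac{g_{\nu,J}-\frac12}{m_J}=d_\nu+\frac{\lambda m_J}2-\frac{\lambda m_K}4,
\]
and likewise with $J$ and $K$ exchanged. These two numbers are different, so by \eqref{locus} their sum is zero. This is \eqref{exc}.

Apart from \eqref{exc}, every pair thus satisfies $m_K=\pm m_J$ or $\lambda m_Jm_K=\pm1$. Taking $J=1$ shows that the masses are admissible.

Conversely, for admissible masses Theorem~\ref{thm:main} provides the required operator. In the case \eqref{exc}, the numbers $(g_{\nu,J}-\frac12)^2/m_J^2$ do not depend on $J$. Replace $\lambda$ by $\lambda'=-1/(m_1m_2)$, which leaves $\gamma_{1,2}$ unchanged and makes the masses admissible. For the new parameters, $(g_{\nu,J}-\frac12)/m_J$ equals $d'_\nu+\lambda'|m|/2$ for both $J$. So we can choose the $d_\nu'$ such that $\cH$ is unchanged, and Theorem~\ref{thm:main} applies again. \qed

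\subsection{Completeness}
\label{appC4}
We prove Corollary~\ref{cor4}. Let $I$ have elliptic coefficients and order $\ell$, and let it commute with $H=H_{N,\tN}$. Its principal symbol $\sigma$ has constant coefficients, by Lemma~\ref{lem:berezin}.

Consider one of the hyperplanes $x_j=0$, $\tx_j=0$, $x_j=x_k$, $\tx_j=\tx_k$, $x_j=\tx_k$. The corresponding values of $\kappa$ are $g_0$, $\tilde g_0$, $\lambda$, $1/\lambda$, $-1$. In suitable linear coordinates $(t,u)$ centred at a generic point of the hyperplane, $H$ is
\[
H^\circ=-a\cL-\Delta_u
\]
plus a holomorphic function. Here $a\neq0$, and $\Delta_u$ is a nondegenerate second-order operator with constant coefficients.

Give all coordinates weight $1$ and all derivatives weight $-1$. The component $I^\circ$ of $I$ of lowest weight commutes with $H^\circ$. By Lemma~\ref{lem:berezin}, a nonzero homogeneous operator commuting with $H^\circ$ has weight at least minus its order. So $I^\circ$ has weight $-\ell$ and symbol $\sigma$. The operators $[\partial_{u_i},I^\circ]$ commute with $H^\circ$, have weight $-\ell-1$ and order at most $\ell$, and hence vanish. Thus $I^\circ=\sum_{\mathbf i}Q_{\mathbf i}(t,\partial_t)\partial_u^{\mathbf i}$, and each $Q_{\mathbf i}$ commutes with $\cL$.

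By Lemma~\ref{lem:one}, $\sigma$ is even in the momentum conjugate to $t$ at the first four types of hyperplanes. At the last type it has no term linear in that momentum. Put $Y_j=\xi_j^2$ and $\tilde Y_k=\lambda^2\tilde\xi_k^2$. Then $\sigma$ is a polynomial in $Y$ and $\tilde Y$, symmetric in each group, and
\[
\Bigl(\frac{\partial}{\partial Y_j}+\lambda\frac{\partial}{\partial\tilde Y_k}\Bigr)\sigma=0\qquad\text{for }Y_j=\tilde Y_k.
\]
Sergeev and Veselov \cite[Section~4]{SV} proved that, for $\lambda\notin\Q$, the algebra of such polynomials is generated by the sums $\sum_jY_j^r-\lambda^{-1}\sum_k\tilde Y_k^r$, $r\geq1$. Up to sign these are the symbols of the $H^{(r)}_{N,\tN}$. We subtract the corresponding polynomial in these operators from $I$ and conclude by induction on the order. \qed

\begin{thebibliography}{99}

\bibitem{I} V.I. Inozemtsev, \emph{Lax representation with spectral parameter on a torus for integrable particle systems}, Lett. Math. Phys. \textbf{17} (1989) 11--17

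\bibitem{OOS} H. Ochiai, T. Oshima and H. Sekiguchi, \emph{Commuting families of symmetric differential operators}, Proc. Japan Acad. Ser. A \textbf{70} (1994) 62--66

\bibitem{O} T. Oshima, \emph{Completely integrable systems with a symmetry in coordinates}, Asian J. Math. \textbf{2} (1998) 935--955

\bibitem{CFV} O. Chalykh, M. Feigin and A. Veselov, \emph{New integrable generalizations of Calogero-Moser quantum problem}, J. Math. Phys. \textbf{39} (1998) 695--703

\bibitem{SV} A.N. Sergeev and A.P. Veselov, \emph{Deformed quantum Calogero-Moser problems and Lie superalgebras}, Commun. Math. Phys. \textbf{245} (2004) 249--278

\bibitem{LT} E. Langmann and K. Takemura, \emph{Source identity and kernel functions for Inozemtsev-type systems}, J. Math. Phys. \textbf{53} (2012) 082105; arXiv:1202.3544

\bibitem{Ru} S.N.M. Ruijsenaars, \emph{Hilbert-Schmidt operators vs. integrable systems of elliptic Calogero-Moser type I. The eigenfunction identities}, Commun. Math. Phys. \textbf{286} (2009) 629--657

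\bibitem{Kh} L.A. Khodarinova, \emph{Quantum integrability of the deformed elliptic Calogero-Moser problem}, arXiv:math-ph/0406066

\bibitem{HLNR} M. Halln\"as, E. Langmann, M. Noumi and H. Rosengren, \emph{Higher order deformed elliptic Ruijsenaars operators}, Commun. Math. Phys. \textbf{392} (2022) 659--689

\bibitem{CEO} O. Chalykh, P. Etingof and A. Oblomkov, \emph{Generalized Lam\'e operators}, Commun. Math. Phys. \textbf{239} (2003) 115--153

\bibitem{At} F. Atai, \emph{Source identities and kernel functions for the deformed Koornwinder-van Diejen models}, arXiv:1906.07807

\bibitem{Ma} Y. Masuda, \emph{Kernel identities for van Diejen's $q$-difference operators and transformation formulas for multiple basic hypergeometric series}, arXiv:1112.4230

\bibitem{Ra1} E.M. Rains, \emph{Multivariate quadratic transformations and the interpolation kernel}, arXiv:1408.0305

\bibitem{Ra2} E.M. Rains, \emph{Elliptic double affine Hecke algebras}, arXiv:1709.02989

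\bibitem{SV2} A.N. Sergeev and A.P. Veselov, \emph{Dunkl operators at infinity and Calogero-Moser systems}, arXiv:1311.0853

\bibitem{Et} P. Etingof, \emph{Cherednik and Hecke algebras of varieties with a finite group action}, arXiv:math/0406499

\bibitem{EFMV} P. Etingof, G. Felder, X. Ma and A. Veselov, \emph{On elliptic Calogero-Moser systems for complex crystallographic reflection groups}, arXiv:1003.4689

\bibitem{CFV2} O. Chalykh, M. Feigin and A. Veselov, \emph{Multidimensional Baker-Akhiezer functions and Huygens' principle}, Commun. Math. Phys. \textbf{206} (1999) 533--566

\bibitem{Tan} K. Taniguchi, \emph{On the symmetry of commuting differential operators with singularities along hyperplanes}, Int. Math. Res. Not. (2004) 1845--1867

\bibitem{T} K. Takemura, \emph{Quasi-exact solvability of Inozemtsev models}, J. Phys. A \textbf{35} (2002) 8867--8881

\bibitem{WW} E.T. Whittaker and G.N. Watson, A course of modern analysis, Fourth Edition, Cambridge University Press (1927)

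\bibitem{OS} T. Oshima and H. Sekiguchi, \emph{Commuting families of differential operators invariant under the action of a Weyl group}, J. Math. Sci. Univ. Tokyo \textbf{2} (1995) 1--75

\bibitem{O2} T. Oshima, \emph{Completely integrable systems associated with classical root systems}, SIGMA \textbf{3} (2007) 061

\end{thebibliography}
\end{document}
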